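\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\newcommand{\PP}{\mathbb{P}^{3}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Moduli components with singularities of mixed dimension]{A short proof of Ivanov's theorem on moduli components of rank 2 sheaves on $\mathbb{P}^{3}$ with singularities of mixed dimension}
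\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ivanov proved that elementary transforms of certain reflexive rank 2 sheaves on $\mathbb{P}^3$ along a smooth curve and a finite set of points form generically smooth components of the Gieseker--Maruyama moduli scheme $\mathcal{M}(k)$. We give a short proof of this theorem. The tangent space is bounded by means of Serre duality and one commutative square of global Ext groups. The existence of the transforms is obtained by projecting the curve onto a line. Rational and complete intersection curves are treated together, and the argument applies to any generically smooth component of the Hilbert scheme of smooth connected space curves.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field of characteristic zero and write $\OO=\OO_{\PP}$. Let $\cM(k)$ denote the Gieseker--Maruyama scheme of semistable rank-2 sheaves on $\PP$ with $(c_1,c_2,c_3)=(0,k,0)$. The kernel of an epimorphism from a sheaf $F$ onto a sheaf $Q$ of dimension at most $1$ is called an \textit{elementary transform} of $F$. It comes with an exact triple
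\begin{equation}\label{main}
0 \longrightarrow E \longrightarrow F \overset{\phi}{\longrightarrow} Q \longrightarrow 0.
\end{equation}

Jardim, Markushevich and Tikhomirov \cite{JMT} used such triples to find components of $\cM(k)$ whose general sheaves are singular at points or along a complete intersection curve. Components with singularities of mixed dimension first appeared in \cite{IT} and then in \cite{AJT}; there the curve is a line. Ivanov \cite{I} took $Q=L\oplus\OO_W$, where $L$ is a line bundle on a smooth rational or complete intersection curve $C$ and $W$ is finite, and he allowed the reflexive sheaf $F$ to be properly $\mu$-semistable. His main theorem \cite[Thm.~1]{I} concerns the closure $\overline{\cC}\subset\cM(k)$ of the resulting family. It says that $\dim T_{[E]}\cM(k)=\dim\overline{\cC}$ for general $[E]\in\overline{\cC}$, so that $\overline{\cC}$ is an irreducible component.

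In \cite{JMT, AJT, I}, and in the later paper \cite{L}, the tangent space $\Ext^1(E,E)$ is computed from the local-to-global spectral sequence. In \cite{I} this requires the vanishing of $\Ext^2(F,F)$, the surjectivity of a differential, and a description of the sheaves $\sHom(E,E)$ and $\mathcal{E}xt^1(E,E)$ through a long chain of exact sequences. The existence of $\phi$ is proved there by two separate degenerations of $C$ to unions of lines, one of which needs a degeneration of line bundles from \cite{JMT}.

The purpose of this paper is to give a simpler proof of the theorem, including the construction of $\overline{\cC}$. There are two changes. First, the spectral sequence computation is replaced by the inequality
$$
\dim\Ext^1(E,E)-\dim\Hom(E,E)\le \dim\Ext^1(F,F)-\dim\Hom(F,F)+\dim\Hom(E,Q),
$$
which under Ivanov's hypotheses follows in a few lines from Serre duality (Lemma \ref{key}). It uses nothing about $\Ext^2(F,F)$ or the sheaves $\mathcal{E}xt^i(E,E)$. Second, to find $\phi$ we keep $C$ and $L$ fixed and move $F$ by linear transformations, which we specialize to a projection onto a line. This reduces the question to the trivial bundle on $C$ (Lemma \ref{existence}). Since opposite inequalities for the two dimensions suffice, we also need neither the structure of $\Aut(F)$ nor the freeness of its action.

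The family $\overline{\cC}$, the plan of comparing its dimension with that of the tangent space, and the idea of the stability argument in Lemma \ref{stability} are taken from \cite{I}, which builds on \cite{JMT, IT}. No statement of \cite{I} is used in the proofs. The comparison of $\Ext^1(E,E)$ with the tangent space $\Hom(E,Q)$ of the Quot scheme is familiar for ideal sheaves and for $0$-dimensional $Q$; see \cite{R}, and see \cite{ABJR} for a recent global result in the latter case. Specializing automorphisms to a projection is a classical device (cf.\ \cite[III, Example 9.8.3]{AG}).

Section 2 introduces the two families of reflexive sheaves. In Section 3 we construct $\overline{\cC}$ and bound its dimension from below. In Section 4 we bound the tangent space from above and deduce the theorem.

\section{Reflexive rank-2 sheaves}

Throughout, $\cR$ is one of the following two families of $\mu$-semistable reflexive rank-2 sheaves $F$. Their Chern classes are denoted by $(c_1,c_2,c_3)=(0,m,2n)$.

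\smallskip
\textit{The family $\cS_{a,b,c}$.} Let $a,b,c\ge0$ be integers with $3a+2b+c=2r$ positive and even. Consider the sheaves $F$ given by exact triples
\begin{equation}\label{S}
0 \longrightarrow \OO(-3)^{\oplus a}\oplus\OO(-2)^{\oplus b}\oplus\OO(-1)^{\oplus c} \overset{\alpha}{\longrightarrow} \OO^{\oplus(a+b+c+2)} \longrightarrow F(r) \longrightarrow 0,
\end{equation}
where the degeneracy locus $\Sigma_F$ of $\alpha$ is finite. By \cite[Thm.~8]{JMT} they are stable and fill out a nonsingular irreducible component $\cS_{a,b,c}$, of dimension $8m-3$, of the moduli scheme of stable reflexive sheaves. In particular, $h^0(F)=0$.

\smallskip
\textit{The family $\cV_m$.} Let $Y\subset\PP$ be a smooth rational curve of degree $m$. Such curves form a smooth irreducible variety of dimension $h^0(N_{Y/\PP})=4m$. The space $\Ext^1(I_Y,\OO)\simeq\HH^0(\omega_Y(4))$ has dimension $4m-1$. By the Serre construction \cite[Thm.~4.1]{SRS}, a nonzero element $\xi$ of it defines an extension
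\begin{equation}\label{V}
0 \longrightarrow \OO \longrightarrow F \longrightarrow I_Y \longrightarrow 0
\end{equation}
with $F$ reflexive and $n=2m-1$. Here we put $\Sigma_F=Y$. Since $h^0(F)=1$, the sheaf $F$ determines the pair $(Y,[\xi])$. These pairs form an irreducible variety $\cV_m$ of dimension $8m-2$.

\smallskip
In both cases $F$ is locally free outside $\Sigma_F$, and $\cR$ is invariant under $\Aut(\PP)$. We will use an irreducible variety $R$ with a dominant morphism $R\to\cR$ such that the corresponding sheaves form a flat family $\mathbf F$ on $R\times\PP$. For $\cS_{a,b,c}$ we take the variety of all matrices $\alpha$ in (\ref{S}). For $\cV_m$ we take a small affine neighbourhood of an arbitrary point. The Serre construction then works in the family, because $\HH^2(\OO_{R\times\PP})=0$.

We write $\hom$ and $\ext^1$ for the dimensions of $\Hom$ and $\Ext^1$, and set
$$
\delta(A,B)=\ext^1(A,B)-\hom(A,B).
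$$
The long exact sequences of Ext groups show that $\delta$ is subadditive on exact triples in each argument. Recall that a stable sheaf $A$ has $\hom(A,A)=1$, and that the tangent space of the moduli scheme at $[A]$ is $\Ext^1(A,A)$ \cite[Cor.~4.5.2]{HL}.

\begin{Lemma}\label{reflexive}
Every $F\in\cR$ satisfies $\delta(F,F)\le 8m-4\le\dim\cR-\hom(F,F)$.
\end{Lemma}

\noindent\textit{Proof:} For $\cS_{a,b,c}$ we have $\ext^1(F,F)=\dim\cR=8m-3$ and $\hom(F,F)=1$.

Let $F\in\cV_m$. As $F$ is reflexive, $\Hom(I_Y,F)=\HH^0(F)$. So (\ref{V}) gives $\hom(F,F)\le2h^0(F)=2$, which is the second inequality. Next, $\delta(I_Y,I_Y)\le h^0(N_{Y/\PP})-1$. This is well known, and it is also the case $F=\OO$, $Q=\OO_Y$ of Lemma \ref{key}, whose proof uses no other lemma. Since $h^0(I_Y)=h^1(I_Y)=0$, subadditivity gives
\begin{align*}
\delta(F,F)&\le\delta(\OO,\OO)+\delta(\OO,I_Y)+\delta(I_Y,\OO)+\delta(I_Y,I_Y)\\
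&\le-1+0+(4m-2)+(4m-1)=8m-4. \tag*{$\Box$}
\end{align*}

\section{Construction of components}

Let $\cH_1$ be a smooth irreducible open subscheme of the Hilbert scheme of $\PP$ whose points are smooth connected curves of degree $d$ and genus $g$. Thus $h^0(N_{C/\PP})=\dim\cH_1$ for all $C\in\cH_1$. The two cases considered in \cite{I} are of this kind. They are the scheme $\Hilb_d$ of smooth rational curves, and the scheme $\Hilb_{(d_1,d_2)}$ of smooth complete intersections (see \cite[Section 3]{JMT}) with $d_1\le d_2$ and $(d_1,d_2)\ne(1,1),(1,2)$, that is, with $g\ge1$.

Let $\cH_0$ be the variety of sets of $s$ distinct points of $\PP$. As in \cite{I}, we assume that
\begin{equation}\label{numerical}
0\le s\le n,\qquad s<n\ \text{ if }\ g=0,\qquad m<d\ \text{ if }\ \cR=\cV_m.
\end{equation}
Put
$$
e=g-1+2d+n-s,\qquad D=8m-4+\dim\cH_1+g+4d+2n+2s.
$$

\begin{Definition}\label{admissible}
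Let $F\in\cR$, $C\in\cH_1$, $L\in\mathrm{Pic}^e(C)$, $W\in\cH_0$, and let $\phi:F\to Q:=L\oplus\OO_W$ be an epimorphism. The tuple $(F,C,L,W,\phi)$ is \textit{admissible} if
\begin{itemize}
\item[(a)] the sets $\Sigma_F$, $C$, $W$ are pairwise disjoint;
\item[(b)] $h^1(\sHom(F,L))=0$;
\item[(c)] $h^0(\omega_C(4)\otimes L^{-2})=0$, or equivalently $h^1(L^{2}(-4))=0$.
\end{itemize}
We denote by $\cC$ the set of isomorphism classes of the sheaves $E=\ker\phi$ coming from admissible tuples.
\end{Definition}

These are the conditions of \cite[Lemma 4]{I}, so $\cC$ is the family studied there.

\begin{Lemma}\label{existence}
Admissible tuples exist.
\end{Lemma}

\noindent\textit{Proof:} Fix $C\in\cH_1$ and a general $L\in\mathrm{Pic}^e(C)$. The bundle $\omega_C(4)\otimes L^{-2}$ has degree $2(s-n)\le0$. If the degree is zero, then $g\ge1$ and this bundle is trivial for only finitely many $L$. So (c) holds. Moreover,
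\begin{equation}\label{free}
h^1(L(-x))=0\quad\text{for all } x\in C.
\end{equation}
Indeed, otherwise $L\simeq\omega_C(x-\Delta)$ with $\Delta$ effective of degree $2g-1-e\le g-2$, and such bundles depend on at most $g-1$ parameters.

Fix $F_0\in\cR$. By the Grauert--M\"ulich theorem \cite[Thm.~3.1.2]{HL}, a $\mu$-semistable rank-2 sheaf with $c_1=0$ is trivial on a general line. So $F_0$ is trivial on some line $l$ disjoint from $\Sigma_{F_0}$. Let $\Gamma$ be the set of all $4\times4$ matrices $\gamma$, possibly singular, such that $\gamma v\ne0$ and $[\gamma v]\notin\Sigma_{F_0}$ for every $[v]\in C$. It is open because $C$ is complete, and it parameterizes a family of rank-2 vector bundles
$$
V_\gamma=(\gamma|_C)^*F_0^\vee\otimes L
$$
on $C$. The set $\Gamma$ contains the projection $\gamma_0$ onto $l$ from a line disjoint from $C\cup l$, and $V_{\gamma_0}\simeq L\oplus L$. The condition
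$$
h^1(V_\gamma(-x))=0\quad\text{for all } x\in C
$$
is open in $\gamma$, by semicontinuity and the completeness of $C$. It holds for $\gamma_0$ by (\ref{free}), hence also for some invertible $\gamma\in\Gamma$.

For this $\gamma$ put $F=\gamma^*F_0\in\cR$. Then $\Sigma_F\cap C=\emptyset$, and the bundle $\sHom(F,L)=V_\gamma$ has $h^1=0$ and is globally generated. Its rank exceeds $\dim C$, so a general section vanishes nowhere. Such a section is an epimorphism $F\to L$. It remains to add any epimorphism $F\to\OO_W$ with $W$ disjoint from $\Sigma_F\cup C$.
\hfill$\Box$

\begin{Lemma}\label{stability}
Every sheaf $E$ from $\cC$ is stable and defines a point of $\cM(m+d)$.
\end{Lemma}

\noindent\textit{Proof:} By Riemann--Roch, $\chi(F(t))=2\chi(\OO(t))-m(t+2)+n$ and $\chi(Q(t))=d(t+2)+n$. Hence
$$
\tfrac12\chi(E(t))=\chi(\OO(t))-\tfrac{m+d}{2}(t+2),
$$
and $E$ has Chern classes $(0,m+d,0)$. Stability has to be tested only on rank-1 subsheaves $A\subset E$ with $c_1(A)\ge0$. The line bundle $A^{\vee\vee}$ embeds in $F$. In view of the values of $h^0(F)$, this forces $\cR=\cV_m$, and $A^{\vee\vee}$ is the subsheaf $\OO$ in (\ref{V}). The composition $\OO\to F\to L$ is nonzero, since otherwise $L$ would be a quotient of $I_Y|_C=\OO_C$, whereas $e>0$. Its kernel is therefore $I_C$, and $A\subset I_C$. As $d>m$, for $t\gg0$ we get
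\begin{equation*}
\chi(A(t))\le\chi(\OO(t))-(dt+1-g)<\tfrac12\chi(E(t)).\tag*{$\Box$}
\end{equation*}

Let $\overline{\cC}$ be the closure of $\cC$ in $\cM(m+d)$, with its reduced structure.

\begin{Lemma}\label{dimension}
The scheme $\overline{\cC}$ is irreducible and $\dim\overline{\cC}\ge D$.
\end{Lemma}

\noindent\textit{Proof:} Choose $R$ as in Section 2 so that it contains the sheaf $F$ of some admissible tuple; this is possible by Lemma \ref{existence}. The irreducible variety
$$
T=R\times\{(C,p_1,\dots,p_e)\ |\ C\in\cH_1,\ p_i\in C\}\times\cH_0
$$
carries the flat family $\mathbf F$ and a flat family $\mathbf Q$ with fibers $\OO_C(p_1+\dots+p_e)\oplus\OO_W$. Every $L\in\mathrm{Pic}^e(C)$ occurs in this way, because $e\ge g$. Conditions (a)--(c) define an open subset of $T$, over which $\mathbf F$ is locally free along the support of $\mathbf Q$. By (b) and base change, the spaces $\Hom(F,Q)$ form a vector bundle of rank $2\chi(Q)=4d+2n$ over this subset. The epimorphisms form a nonempty open subset $U$ of its total space. So $U$ is irreducible, it dominates $T$, and
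\begin{equation}\label{dimU}
\dim U=\dim R+\dim\cH_1+e+3s+4d+2n.
\end{equation}

The kernel of the tautological epimorphism is flat over $U$ and defines a morphism $\Phi:U\to\cM(m+d)$. Its image consists of the members of $\cC$ for which $F$ comes from $R$. For $\cS_{a,b,c}$ this is all of $\cC$. For $\cV_m$, shrinking $R$ does not change $\overline{\Phi(U)}$, and any two choices of $R$ intersect, so they all give the same closure. In both cases $\overline{\cC}=\overline{\Phi(U)}$ is irreducible.

Consider the fiber of $\Phi$ through a general point of $U$. The sheaf $E$ determines $F\simeq E^{\vee\vee}$ and $Q\simeq E^{\vee\vee}/E$, hence also $C$, $L$ and $W$, and it determines $\phi$ up to the action of $\Aut(F)\times\Aut(Q)$. So along the fiber:
\begin{itemize}
\item the point of $R$ stays in a general fiber of $R\to\cR$, of dimension $\dim R-\dim\cR$;
\item the divisor $p_1+\dots+p_e$ stays in $|L|$, of dimension $e-g$ since $L$ is general;
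\item $\phi$ stays in an orbit of dimension at most $\hom(F,F)+s$, since $\dim\Aut(Q)=s+1$ and the diagonal scalars act trivially.
\end{itemize}
Subtracting these three numbers from (\ref{dimU}) and applying Lemma \ref{reflexive}, we obtain
\begin{equation*}
\dim\overline{\cC}\ge\dim\cR-\hom(F,F)+\dim\cH_1+g+4d+2n+2s\ge D.\tag*{$\Box$}
\end{equation*}

\section{Irreducibility of components}

\begin{Lemma}\label{key}
Let $Z\subset\PP$ be a disjoint union of a smooth curve and finitely many points. Suppose that in the triple \eqref{main} the sheaf $Q$ is a line bundle on $Z$, and that $F$ is a torsion-free sheaf of any rank which is locally free along $Z$. Put $K=\ker(F|_Z\to Q)$ and $G=\sHom(K,Q)$. If $\HH^1(G(-4))=0$, then
$$
\delta(E,E)\le\delta(F,F)+\hom(E,Q)\qquad\text{and}\qquad \hom(E,Q)\le h^0(G)+h^0(N_{Z/\PP}).
$$
\end{Lemma}

\noindent\textit{Proof:} The hypothesis and the exact triple $0\to\sHom(Q,Q)\to\sHom(F,Q)\to G\to0$ of vector bundles on $Z$ show that the map
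$$
\HH^1(\sHom(Q,Q(-4)))\longrightarrow\HH^1(\sHom(F,Q(-4)))=\Ext^1(F,Q(-4))
$$
is surjective. The equality holds because $F$ is locally free along $Z$. By naturality this map factors through $\phi^*:\Ext^1(Q,Q(-4))\to\Ext^1(F,Q(-4))$, so $\phi^*$ is surjective too. By Serre duality on $\PP$, the right vertical arrow of the commutative diagram
$$
\begin{CD}
\Ext^1(F,F) @>>> \Ext^1(E,F) @>{\partial}>> \Ext^2(Q,F)\\
@. @V{\beta}VV @VV{\phi_*}V\\
@. \Ext^1(E,Q) @>>> \Ext^2(Q,Q)
\end{CD}
$$
is therefore injective. Here the vertical arrows are induced by $\phi$, and the rows are parts of the long exact sequences of (\ref{main}). It follows that $\ker\beta\subset\ker\partial$, whence $\dim\ker\beta\le\ext^1(F,F)$. Also $\hom(E,F)\ge\hom(F,F)$, since $\Hom(Q,F)=0$. Now the exact sequence
$$
0\to\Hom(E,E)\to\Hom(E,F)\to\Hom(E,Q)\to\Ext^1(E,E)\to\ker\beta\to0
$$
gives the first inequality.

For the second, restrict (\ref{main}) to $Z$. As $\mathcal{T}or_1(Q,\OO_Z)\simeq Q\otimes I_Z/I_Z^2$, we get an exact sequence $Q\otimes I_Z/I_Z^2\to E|_Z\to K\to0$. The functor $\Hom(-,Q)$ turns it into the exact sequence
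\begin{equation*}
0\longrightarrow\HH^0(G)\longrightarrow\Hom(E,Q)\longrightarrow\HH^0(N_{Z/\PP}).\tag*{$\Box$}
\end{equation*}

\begin{Theorem}\label{theorem}
Let $\cR$, $\cH_1$ and $s$ satisfy \eqref{numerical}. For every $[E]\in\cC$, and in particular for a general point of $\overline{\cC}$, we have
$$
\dim T_{[E]}\cM(m+d)=\dim\overline{\cC}=D.
$$
Consequently $\overline{\cC}$ is an irreducible component of $\cM(m+d)$, and $\cM(m+d)$ is smooth at all points of $\cC$.
\end{Theorem}

\noindent\textit{Proof:} We apply Lemma \ref{key} with $Z=C\sqcup W$. Since $\det F\simeq\OO$, we have $K|_C\simeq L^{-1}$ and $G\simeq L^2\oplus\OO_W$. So the hypothesis $\HH^1(G(-4))=0$ is exactly condition (c). It implies $h^1(L^2)=0$, and therefore
$$
h^0(G)=(2e+1-g)+s=g-1+4d+2n-s,\qquad h^0(N_{Z/\PP})=\dim\cH_1+3s.
$$
The sheaf $E$ is stable by Lemma \ref{stability}. Hence Lemmas \ref{key} and \ref{reflexive} give
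$$
\dim T_{[E]}\cM(m+d)=1+\delta(E,E)\le1+(8m-4)+h^0(G)+h^0(N_{Z/\PP})=D.
$$
Together with Lemma \ref{dimension} this yields
$$
D\le\dim\overline{\cC}\le\dim_{[E]}\cM(m+d)\le\dim T_{[E]}\cM(m+d)\le D,
$$
so all these numbers are equal. Finally, $\cC$ contains the constructible dense subset $\Phi(U)$ of $\overline{\cC}$, hence a general point of $\overline{\cC}$.
\hfill$\Box$

\vspace{3mm}

For $\cH_1=\Hilb_d$ and $\cH_1=\Hilb_{(d_1,d_2)}$ we obtain \cite[Thm.~1]{I}. The sheaves from $\cC$ are singular along $\Sing(F)\sqcup C\sqcup W$, and the finite set $\Sing(F)$ is nonempty because $c_3(F)>0$. So their singularities are indeed of mixed dimension.

The component of $\cM(3)$ found in \cite{I} corresponds to $\cR=\cV_1$, $\cH_1=\Hilb_2$ and $s=0$. Here $m=n=1$, $d=2$, $g=0$ and $\dim\cH_1=8$, so its dimension is $22$. The last paragraph of the arXiv version of \cite{I} states the value $21$, but the general formula of \cite[Lemma 7]{I} also gives $6+8+9-1=22$.

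\end{document}
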